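# Qubit-based synchronization for quantum key distribution with the fewest detections and logarithmic decoding time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Quantum Key Distribution (QKD) receiver can find its clock offset from the detected qubits alone. Existing methods either correlate long records or, to avoid that cost, use many more detections than necessary. Here we show that this trade-off can be removed. For any γ > 0, an offset among N possibilities can be recovered from (1+γ) ln N/C detections with O(log N) expected operations, where C is the information carried by one detection. This holds at arbitrarily high loss, and both figures are asymptotically optimal. A simpler version has explicit constants: with 123 detections on average and a 1% error rate, it resolves more than 10⁹ offsets with failure probability below 10⁻⁶. If the string is carried by the emission times of the pulses, synchronization needs neither public qubits nor polarization alignment. All results are analytical.

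## I. Introduction

QKD gives two distant parties, Alice and Bob, a shared key whose secrecy rests on quantum mechanics [1]. Before they can distill it, Bob must know which of Alice's pulses caused each of his detections, or *clicks*. On a long link this has to be inferred from a tiny, random fraction of the pulses.

Agnesi *et al.* [2] demonstrated a polarization-encoded system that performs this task with the quantum communication hardware only, at up to 40 dB of channel loss. Their method, Qubit4Sync [3], first recovers the pulse period and then the offset between the two slot counters. Period recovery has since been made faster and lighter [4,5]. The offset, which is our subject, is found by correlating a public string of 10⁶–10⁷ qubits. A range of N offsets costs O(N log log N) operations, and the polarization frames must already be roughly aligned.

Later work spread the string through the key stream [6], or replaced it with the announced basis and decoy choices [7,8]. These methods still correlate long records. The fastest QKD method we know is iQSync [9], which reads the offset one bit at a time, in the manner of Stiffler's rapid acquisition sequences [10]. Its cost is polylogarithmic, but every bit needs its own clicks, so it requires Ω(log N log log N) of them.

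In information theory, Wang, Hu and Shayevitz [11] showed that the phase of a sequence can be detected at the capacity of a fixed memoryless channel, with O(L log L) operations for a window of L symbols. On a QKD link, however, L grows as the inverse of the transmittance and can be as large as N.

Here we present a method that attains the minimum number of clicks and the minimum order of computation together, uniformly in the loss. The string is a tree code in the binary digits of the slot index. Carries move only toward higher digits, so the tree survives an arbitrary shift and Bob can search it sequentially. Theorem 1 gives finite-size guarantees for this scheme, and Theorem 2 refines it to reach the limit.

Sequential decoding and its Chernoff analysis are classical [12,13], and hashed tree codes appear as spinal codes [14]. Using an inner block code to bring sequential decoding to capacity is Pinsker's idea [15]; see also Ref. [16] for decoding with side information. Our contribution is to make these tools work when all codewords are shifts of one string and the encoded index changes from click to click.

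## II. Setup

As in the offset stage of Refs. [3,9], we assume that Bob has recovered the period and phase of the pulse train, and that they remain valid while he observes it. His slot t is Alice's slot n = t + Δ, with Δ ∈ {0,…,N−1} unknown. In slot n Alice sends a public symbol s(n) from an alphabet of size q. Bob observes L consecutive slots during which the string is running.

Each slot gives a click independently with probability p, whatever the symbol. The mean number of clicks is k = pL. A click shows the symbol sent with probability v ∈ (0,1), the *visibility*, and a uniformly random symbol otherwise. Dark counts are included in p and v. The right outcome thus has probability w₁/q and each wrong one w₀/q, where

$$w_1=1+(q-1)v,\qquad w_0=1-v .$$

We will use the constants

$$C=\frac{w_1\ln w_1+(q-1)w_0\ln w_0}{q},\qquad \sqrt z=\frac{\sqrt{w_1}+(q-1)\sqrt{w_0}}{q},$$

$$\kappa=\max\{1,\sqrt{w_1}-\sqrt{w_0}\},\qquad G=1-z-\kappa^2p/2 .$$

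Here C is the capacity of one click in nats, and z < 1.

### A. Two carriers for the string

With the *polarization carrier* of Ref. [2], the symbols are the two key-basis states. Then q = 2 and v = 1 − 2Q, where Q is the quantum bit error rate.

With the *timing carrier*, Alice sends ordinary QKD states and delays pulse n by s(n) steps of fixed length within its slot. This is standard pulse-position modulation, applied to a degree of freedom that holds no key. The 270 ps pulses and 20 ns slots of Ref. [2] leave room for, say, four gates of 1 ns. Bob records which gate fired and ignores which detector did. If the pulses stay inside their gates and the background is uniform, the model holds for any fixed polarization rotation of the fiber, with v the fraction of clicks due to the signal.

### B. Synchronization string

Fix integers d, H, T ≥ 0, and put m = H + 1 + T and d_j = d + min(j,H) for j = 0,…,m−1. For each j, draw a public table σ_j of $2^{d_j}$ independent uniform symbols. Alice sends

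$$s(mu+j)=\sigma_j(u \bmod 2^{d_j}). \tag{1}$$

The period is $N=m2^{d+H}$. We call the slots with n ≡ j (mod m) *lane* j. Each of lanes 1,…,H depends on one more bit of u than the lane before it. The last T lanes protect the final bits.

We take L = mM with M an integer, so each lane yields λ = pM clicks on average and k = mλ. Our guarantees hold for every Δ and every position of the window. All probabilities include the draw of the tables.

### C. Offset search

A *node* of depth j is a candidate D for Δ mod $m2^{d_j}$. It determines which of Bob's slots belong to lanes 0,…,j and predicts their symbols. There are m2^d roots, of depth 0. A node has two children if j < H, one if H ≤ j < m−1, and is a leaf if j = m−1.

If n₊ clicks in those lanes agree with the predictions and n₋ disagree, the score of the node is

$$\Gamma(D)=n_+\ln w_1+n_-\ln w_0-\beta(j+1), \tag{2}$$

with a bias β fixed below. Bob uses the stack algorithm [12]:

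1. Group the clicks by t mod m. Score all roots and put them in a queue.
2. Remove the node with the highest score. If it is a leaf, output it and stop.
3. Otherwise score its children, add them to the queue, and return to step 2.

Scoring a child uses only the clicks of one new lane. We define the *work* W as the number of clicks read, plus nodes scored, plus symbol comparisons. Each takes a constant number of table look-ups and operations on O(log N)-bit words. Empty slots are never visited.

## III. Results

### A. Minimum number of clicks and operations

**Proposition 1.** *Let Δ be uniform. Any string and decoder with failure probability at most ε satisfy*

$$k\ge\frac{(1-\varepsilon)\ln N-\ln 2}{C}. \tag{3}$$

*If ε ≤ 1/4, the decoder reads at least ½ log_q(N/4) outcomes on average.*

*Proof.* This is the standard converse. The string and the positions of the clicks are independent of Δ. Given both, K outcomes have entropy at most K ln q, and entropy K(ln q − C) once Δ is also given. Bob's information on Δ is therefore at most kC, and Fano's inequality gives Eq. (3).

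Suppose the decoder reads r outcomes on average. With probability at least 1/2 it reads at most 2r. For fixed click positions, string and internal randomness, those runs have at most $q^{2r}$ different outputs. The success probability is thus at most $1/2+q^{2r}/N$. ∎

### B. Offset recovery with explicit constants

**Theorem 1.** *Choose 0 < x < 1/2 and 0 < y < 1. Set β = ln(y/x), and suppose λG ≥ ln[1/(xy)]. Define*

$$S=\sum_{j=0}^{m-1}2^{-d_j},\qquad A=e^{\kappa^2\lambda^2S/4},\qquad X=\frac{A\,(m2^d+H)\,xy}{(1-2x)(1-y)} .$$

*Then the search satisfies*

$$P_{\rm fail}\le \frac{Ay}{1-y}\,x^{T+1}\left[\frac1{1-2x}+m2^d(2x)^H\right], \tag{4}$$

$$\mathbb E\,W\le k+(1+\lambda)(m2^d+2m+2X). \tag{5}$$

Let Δ_j denote the true node of depth j. Say that a wrong node *branches at i* if i is the first depth at which its path is wrong. The usual random-coding argument does not apply directly, because true and wrong paths read the same tables and short tables are read many times. The following lemma handles this.

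**Lemma 1.** *Let D branch at i and have depth i+ℓ−1. For 1 ≤ ℓ′ ≤ m−i,*

$$\mathbb E\,e^{[\Gamma(D)-\Gamma(\Delta_{i+\ell'-1})]/2}\le A\,x^{\ell}y^{\ell'} .$$

*Proof.* The contributions of lanes below i cancel. Let 𝒟 be the ℓM slots that D assigns to lanes i,…,i+ℓ−1. Let 𝒰 be the ℓ′M slots that truly lie in lanes i,…,i+ℓ′−1.

*Average over the channel.* Fix the tables. The slots are then independent, and slot t contributes a factor $1+p(f_t-1)\le e^{p(f_t-1)}$, where f_t is its mean contribution given a click. Write w(o,s) = w₁ if o = s and w₀ otherwise. Let s be the symbol sent in the slot and s′ the one predicted by D. Then

$$f_t=\frac1q\sum_o\begin{cases}\sqrt{w(o,s)}, & t\in\mathcal U\setminus\mathcal D,\\ w(o,s)\sqrt{w(o,s')}, & t\in\mathcal D\setminus\mathcal U,\\ \sqrt{w(o,s)\,w(o,s')}, & t\in\mathcal D\cap\mathcal U.\end{cases} \tag{6}$$

Averaged over a uniform s′, these three expressions equal $\bar f_t=\sqrt z$, $\sqrt z$ and $z$. Since $1-\sqrt z\ge(1-z)/2$,

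$$p\sum_{t\in\mathcal D\cup\mathcal U}(\bar f_t-1)\le-\tfrac12\lambda(1-z)(\ell+\ell'). \tag{7}$$

In the first case of Eq. (6), $f_t=\bar f_t$. In the other two, f_t depends only on whether s′ = s, so

$$f_t=\bar f_t+c_t\left(\mathbf 1[s'=s]-1/q\right).$$

In the second case $c_t=v(\sqrt{w_1}-\sqrt{w_0})$. In the third, f_t = 1 for s′ = s and f_t ∈ [0,1] otherwise. Hence 0 ≤ c_t ≤ κ.

*Average over the tables.* For t ∈ 𝒟, the symbols s and s′ are distinct table entries. If D ≢ Δ (mod m), they lie in different tables. Otherwise they lie in one table σ_j with j ≥ i, at indices that differ modulo $2^{d_i}$.

Reveal the entries one at a time, in order of increasing lane. Assign the term $pc_t(\mathbf 1[s'=s]-1/q)$ to the later of its two entries, e(t). Let ω_e be the sum of pc_t over the terms assigned to entry e. Given the earlier entries, the sum of these terms has mean zero and lies in an interval of length ω_e.

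Hoeffding's lemma [17] states that such a variable Z obeys $\mathbb E e^Z\le e^{\omega_e^2/8}$. Applying it to each entry in turn bounds the table average by $\exp(\sum_e\omega_e^2/8)$.

An entry of σ_j is sent in at most $\lceil M2^{-d_j}\rceil$ slots of the window, and predicted in at most as many. Thus $\omega_e\le2\kappa(\lambda2^{-d_j}+p)$, a bound that does not increase with j. A slot that D places in lane j has e(t) in lane j or higher. Therefore

$$\sum_e\omega_e^2=\sum_{t\in\mathcal D}pc_t\,\omega_{e(t)}\le2\kappa^2(\lambda^2S+p\lambda\ell).$$

Combining this with Eq. (7) and the bias terms bounds the expectation by

$$A\exp\left[-\tfrac12\lambda G(\ell+\ell')-\tfrac12\beta(\ell-\ell')\right]\le A\,x^\ell y^{\ell'}. \qquad ∎$$

*Proof of Theorem 1.* Suppose a wrong node D that branches at i is removed from the queue. Then Δ_i has already been inserted, so some Δ_j with j ≥ i is in the queue, and Γ(D) ≥ Γ(Δ_j). Consequently

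$$\mathbf 1[D\text{ is removed}]\le\sum_{j\ge i}e^{[\Gamma(D)-\Gamma(\Delta_j)]/2}. \tag{8}$$

By Lemma 1, the right side has mean at most $Ax^\ell y/(1-y)$.

Failure means that a wrong leaf is removed. For 1 ≤ i ≤ H there are $2^{H-i}$ wrong leaves branching at i, each with ℓ = H−i+T+1. Fewer than $m2^{d+H}$ branch at 0, each with ℓ = m. Summing gives Eq. (4).

There are fewer than m2^d + H wrong subtrees, each with at most $2^{\ell-1}$ nodes for a given ℓ. The mean number of wrong nodes removed is therefore at most X.

Each child of a removed node D costs 1 + K, where K counts the clicks in the next lane. A slot of that lane lies outside 𝒟, so its factor in Eq. (8) is 1 + p(f−1) with f ∈ {√z, 1}. Requiring a click there replaces this factor by pf ≤ p[1 + p(f−1)]. Weighting Eq. (8) by K thus multiplies its mean by at most λ, and the children of wrong nodes cost at most 2(1+λ)X on average.

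The roots and the children of true nodes cost at most (1+λ)(m2^d + 2m), and reading the clicks costs k. This proves Eq. (5). ∎

Take d = 0, x close to 1/2, y close to 1, and T = O(log(1/ε)). For fixed γ and ε, Theorem 1 then gives k ≤ (1+γ) ln N/G + O(1) and 𝔼W = O(log N). Three implementation points follow from the proof.

*Unknown visibility.* A lower bound on v suffices. If the true visibility exceeds the value used in Eq. (2), the averages $\bar f_t$ do not increase. Each c_t is affine in the true visibility and lies in [0,κ] both at v and at 1. Lemma 1 and the work bound are unchanged.

*Queue cost.* Bob may store nodes in buckets of unit score width and remove any node of the top bucket [12]. This multiplies the right side of Eq. (8) by √e. Each insertion raises the top bucket by at most a constant times the work spent on that node, and all scores are O(W) in magnitude. The queue therefore costs O(W) operations in total.

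*Memory.* The tables hold at most N symbols. If the search is stopped at work W_max, a run depends on at most W_max entries, including those sent in the clicked slots. A W_max-wise independent hash function then gives exactly the same statistics. For q a power of two, a random polynomial over a binary field is such a function. A polylogarithmic cap makes both memory and bit operations polylogarithmic, and adds at most 𝔼W/W_max to the failure probability.

### C. Reaching the limit in logarithmic time

Theorem 1 has the optimal scaling, but its constant is 1/G rather than 1/C. We now close this gap.

**Theorem 2.** *Fix q, v, γ > 0 and c > 0. There is p₀ > 0 such that, for all large N and all p ≤ p₀, a random string and a decoder achieve*

$$k\le(1+\gamma)\frac{\ln N}{C},\qquad \mathbb E\,W=O(\ln N),\qquad P_{\rm fail}=O\big((\ln N)^{-c}\big).$$

*The implied constants and the threshold on N do not depend on p or Δ.*

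Most clicks will be spent on small blocks of digits of Δ, which are decoded separately and approximately. A tree search, using few clicks, then removes the remaining errors.

*Proof.* Let η > 0 be small. The integers B and g are constants chosen in step 3. Enlarging N by a constant factor, assume $N=2^{gR}$ with R = BJ. Write integers modulo N as R digits in base 2^g, with digit 1 the lowest. *Block* b, for b = 1,…,J, consists of digits b, b+J, …, b+(B−1)J. Put

$$\Lambda=\frac{(1+2\eta)gB\ln2}{C},\qquad\lambda=\frac{\ln32}{1-z},\qquad T=\lceil c\ln\ln N\rceil .$$

*1. The string.* Take a *pilot* string of the form (1), designed for visibility ηv, whose period P is polylogarithmic in N and at least $(\ln N)^{c+2}$. For small enough p₀, Theorem 1 recovers its offset with failure probability $O((\ln N)^{-c})$, using O(ln ln N) clicks and work.

For each residue r mod P, draw independently a public *role* and a uniformly random function h_r with values in the alphabet. In a slot n ≡ r (mod P), Alice sends the following.

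| Role | Symbol sent | Mean clicks in the window |
|---|---|---|
| pilot | pilot symbol of slot n | ηk |
| block b = 1,…,J | h_r(digits of n in block b) | Λ for each b |
| level j = 1,…,R+T | h_r(lowest min(j,R) digits of n) | λ for each j |

The role probabilities are chosen to give these means. Any excess from rounding L goes to an idle role that sends h_r(0). Hence

$$k\le\frac{J\Lambda+(R+T)\lambda}{1-\eta}+1. \tag{9}$$

*2. Reduction to independent clicks.* The probability that two clicks share a residue mod P is at most k²/P. Outside this event, the clicks have the same law as if a fresh role and function were drawn for every slot. We analyze that model.

In it, all symbols other than pilots are independent and uniform. Bob therefore sees the pilot string with visibility ηv, and recovers Δ mod P from a short part of the window. This tells him the role and function of every click. Steps 3 and 4 analyze a decoder that is given them correctly.

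The click counts K_a of the roles are multinomial, with means λ_a. For all α_a ≥ 0,

$$\mathbb E\prod_a\alpha_a^{K_a}=\Big[1+\sum_a\frac{\lambda_a}{L}(\alpha_a-1)\Big]^L\le\prod_ae^{\lambda_a(\alpha_a-1)}. \tag{10}$$

Nonnegative combinations of such products can thus be bounded as if the counts were independent Poisson variables. Given the positions and roles of the clicks, the data of different roles are independent.

*3. Decoding a block.* Digit i of t + Δ is the sum, modulo 2^g, of digit i of t, digit i of Δ, and a carry. The carry is 1 exactly when

$$t\bmod2^{g(i-1)}\ \ge\ 2^{g(i-1)}-\big(\Delta\bmod2^{g(i-1)}\big).$$

This is a threshold condition on a quantity Bob knows. So, whatever the lower digits of Δ, the K clicks of a block admit at most K+1 carry patterns for each digit.

A *candidate* specifies a value and a carry pattern for each of the B digits, and so predicts all K symbols. If K ≤ 3Λ, Bob selects the candidate with the largest score n₊ ln w₁ + n₋ ln w₀. Otherwise he sets the digits arbitrarily. This takes constant work per block. Say that the block *fails* if some selected digit differs from the truth by more than 1, modulo 2^g.

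A candidate with such a digit gives h_r a wrong argument at every click, because carries can change the difference by at most 1. Its predictions are uniform and independent of the outcomes, so $\mathbb E\,e^{\rm score}=1$. For the true candidate, $\mathbb E\,e^{-\rho\,{\rm score}}=\psi(\rho)^K$, where

$$\psi(\rho)=\big[w_1^{1-\rho}+(q-1)w_0^{1-\rho}\big]/q,\qquad\psi(0)=1,\quad\psi'(0)=-C .$$

Compare all scores with θ = (1+η)gB ln 2. For ρ > 0, Markov's inequality bounds the conditional failure probability by

$$\varphi(K)=e^{K-3\Lambda}+e^{\rho\theta}\psi(\rho)^K+[2^g(3\Lambda+1)]^Be^{-\theta}.$$

Its Poisson average is

$$\delta=e^{-(4-e)\Lambda}+e^{\rho\theta-\Lambda[1-\psi(\rho)]}+(3\Lambda+1)^B\,2^{-\eta gB}.$$

Fix ρ so small that (1+2η)[1−ψ(ρ)] > (1+η)ρC. Then $\delta\le3(3\Lambda+1)^Be^{-c_1gB}$, with c₁ > 0 depending only on q, v and η. Fix B > (ln 2)/c₁, so that 2^g δ → 0 as g grows. Finally, fix g so large that

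$$2^g\delta\le\tfrac14,\qquad\lambda\le\eta g\ln2/C. \tag{11}$$

Let 𝒢 be the event that at most J/(2g) blocks fail. If F counts the failed blocks, Eq. (10) gives $\mathbb E\,2^{gF}\le(5/4)^J$. The complement of 𝒢 therefore has probability at most $(5/4)^J2^{-J/2}=N^{-\Omega(1)}$.

*4. The tree search.* A node of depth j now specifies the lowest min(j,R) digits of Δ. Bob scores it on the clicks of levels 1,…,j as in Eq. (2), with bias ln 2 per level. He also subtracts 2g ln 2 for each digit that differs by more than 1 from its block estimate. He then runs the stack algorithm, and Eq. (8) still holds.

Consider a wrong node and a true node with ℓ and ℓ′ levels from the branch onward. The corresponding term of Eq. (8) has three factors.

- *Level clicks and biases.* The wrong node's predictions are independent and uniform. By Eq. (6), each click contributes z if both nodes use it and √z if only one does. As in Eq. (7), the Poisson average, including the biases, is at most $8^{-\ell}4^{-\ell'}$.
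- *Penalties of the wrong node.* Each contributes $2^{-g}$. Summed over all wrong nodes with the given branch and ℓ, this factor is at most $(3+2^g2^{-g})^\ell=4^\ell$, whatever the block estimates.
- *Penalties of the true node.* They contribute $2^{gF'}$, where F′ counts its penalized digits among the ℓ′ levels. If ℓ′ ≤ J, these digits lie in distinct blocks. The conditional mean is then at most $\prod_b[1+2^g\varphi(K_b)]$ over those blocks, with Poisson average at most $2^{\ell'}$. If ℓ′ > J, then on 𝒢 we have F′ ≤ ⌈ℓ′/J⌉J/(2g) ≤ ℓ′/g, and the factor is again at most $2^{\ell'}$.

By Eq. (10) these bounds multiply, giving $2^{-\ell-\ell'}$. Summing over ℓ, ℓ′ and the R branching levels, the mean number of wrong nodes removed on 𝒢 is at most R.

A removal costs at most $2^g(1+K)\le2^{g+K}$, where K counts the clicks of the next level. The factor 2^K increases the bound (10) by at most $e^\lambda$. The mean work on 𝒢 is thus O(R+T) = O(ln N).

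The last T levels do not branch. The probability that 𝒢 holds and a wrong leaf is removed is therefore at most

$$\sum_{i=1}^R4^{R-i+1}\,8^{-(R-i+1+T)}\le8^{-T}\le(\ln N)^{-c}.$$

*5. Totals.* Bob aborts if his work reaches $(\ln N)^{c+1}$. A shared residue, a pilot error and the failure of 𝒢 have total probability $O((\ln N)^{-c})$, so they add O(ln N) to the mean work. Outside these events, Markov's inequality bounds the probability of an abort by $O((\ln N)^{-c})$. Equations (9) and (11) give

$$k\le\frac{1+3\eta}{1-\eta}\,\frac{\ln N}{C}+O(\ln\ln N),$$

and taking η small completes the proof. ∎

The work constant includes a factor $2^{gB}$ and is very large for small γ. Theorem 2 settles the asymptotic question, while Theorem 1 is the version meant for implementation.

### D. Comparison with earlier methods

To evaluate Theorem 1, take x = 1/3, y = 4/5, d = 4 and any p ≤ 10⁻³. The condition on λ is λG ≥ ln 3.75.

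- For q = 2 and v = 0.98, we have G > 0.3996 and κ² < 1.61, so λ = 3.31 suffices.
- For q = 4 and v = 0.9, we have G > 0.483 and κ² < 2.59, so λ = 2.74 suffices.

Rounding M up changes λ by less than 10⁻³. In every row of Table I, S < 0.126 and A < 2, so

$$P_{\rm fail}\le8\cdot3^{-(T+1)}\big[3+16m(2/3)^H\big],\qquad X\le8(16m+H).$$

**Table I. Guarantees of Theorem 1.** The last three columns are upper bounds, for an exact priority queue.

| Carrier | q | v | H | T | N | k | P_fail | 𝔼W |
|---|---|---|---|---|---|---|---|---|
| Polarization | 2 | 0.98 | 12 | 9 | 1.4×10⁶ | 73 | 8×10⁻⁴ | 2.7×10⁴ |
| Polarization | 2 | 0.98 | 21 | 15 | 1.2×10⁹ | 123 | 6×10⁻⁷ | 4.6×10⁴ |
| Timing | 4 | 0.90 | 21 | 15 | 1.2×10⁹ | 102 | 6×10⁻⁷ | 4.0×10⁴ |

For comparison, iQSync without interleaving decides each of b = log₂N bits from a separate set of slots. If a set yields a clicks on average, it is empty with probability $(1-p)^{a/p}\ge e^{-a/(1-p)}$. For a uniform offset, the bit is then wrong with probability 1/2. Even with no bit errors, the success probability is at most

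$$\big[1-\tfrac12e^{-a/(1-p)}\big]^b .$$

This forces Ω(log N log log N) clicks. Interleaving does not lower the count in the model of Ref. [9], where the symbols of the other levels act as unbiased noise.

For N = 2³⁰, p ≤ 10⁻³ and failure probability 10⁻⁶, the bound requires a ≥ 16.5. That is 495 clicks inside the acceptance windows, which cover half the pattern, and 990 in all. The second row of Table I needs 123 and tolerates a 1% error rate.

If our string is sent only once, it must last L + 2³⁰ slots to cover Bob's window for every such offset. The non-interleaved iQSync pattern lasts at least max(990/p, 60·2³⁰) slots, which is more than seven times longer for every p ≤ 10⁻³.

**Table II. Cost of recovering an offset among N.** For the correlation methods, N′ ≥ N is the length of the correlated record.

| Method | Clicks | Operations |
|---|---|---|
| Qubit4Sync [2,3] | design threshold of 100 at N = 10⁶ | O(N′ log log N′) |
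| Basis or decoy correlation [7,8] | depends on the protocol | O(N′ log N′) |
| iQSync [9] | Ω(log N log log N) | polylogarithmic, Ω(log N log log N) |
| Phase detection [11] | (1+γ) ln N/C, at fixed p | O(L log L), with L ≈ ln N/(pC) |
| Theorem 1 | (1+γ) ln N/G | O(log N) |
| Theorem 2 | (1+γ) ln N/C | O(log N) |
| Lower bound | (1−o(1)) ln N/C | Ω(log N) |

At finite size each earlier approach keeps one advantage. For the second row of Table I, the usual union bound for exhaustive correlation asks for about ln(N/ε)/(1−z) ≈ 87 clicks, at the price of examining 10⁹ offsets. In turn, iQSync needs no tables and typically runs a few thousand loop iterations [9], fewer than our bound on W.

### E. Secure key rate with the timing carrier

**Proposition 2.** *Assume that the delay changes only the emission time, and that Bob's measurement is the same in every gate. Suppose the rounds up to the end of the acquisition window are discarded. In each later slot t, Bob keeps only gate s(t+Δ̂), where Δ̂ is his estimate. Then any security proof of the original protocol that allows an arbitrary channel still applies. On an honest, time-invariant link with Δ̂ = Δ, the key rate of the later rounds is unchanged.*

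*Proof.* Give the eavesdropper all data from the discarded rounds, so that Δ̂ is public. Alice's delay is a known unitary, independent of her bit, basis and intensity. Bob's gate selection is the original gated measurement preceded by another known delay. Both can be absorbed into the channel, so every attack on the modified protocol is an attack on the original one. When Δ̂ = Δ the two delays cancel, and the honest statistics coincide. ∎

As an example, take the mean intensity of Ref. [2], 0.644 photons per pulse, at 40 dB of channel loss. Assume a further 3 dB in the receiver. The signal gives 3.23×10⁻⁵ clicks per slot. Four detectors with 200 Hz of dark counts add 3.2×10⁻⁶ in four 1 ns gates, so v > 0.9.

The third row of Table I then applies. At 50 MHz, about 58 ms of data resolve an offset range of over 24 s, with failure probability below 10⁻⁶. At this loss, Ref. [2] used a public string of 10⁷ qubits lasting 200 ms. Uniformly distributed delays leave the 50 MHz line used for period recovery at sin(π/5)/[4 sin(π/20)] ≈ 0.94 of its amplitude.

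## IV. Conclusions

We have shown that the offset of a QKD link can be recovered with asymptotically the fewest possible clicks and with work proportional to their number, at arbitrarily high loss. The simpler version needs about a hundred clicks for a billion offsets. With the timing carrier it runs on ordinary QKD pulses, so polarization compensation can start from a synchronized link whatever the initial state of the fiber.

These results concern offset recovery with independent losses and symmetric noise. Optimality refers to symbols with equal click probability, which excludes schemes that add bright pulses. The period recovery, polarization feedback and encoder of Ref. [2] are unchanged, and the clicks needed for period recovery are not included in our counts. We have not tested the method experimentally. An implementation of the timing carrier would have to verify that shifting the laser and modulator drive signals leaves the intensity, polarization and phase randomization intact.

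## References

[1] C. H. Bennett and G. Brassard, Theor. Comput. Sci. **560**, 7 (2014).

[2] C. Agnesi *et al.*, Optica **7**, 284 (2020); arXiv:1909.12703.

[3] L. Calderaro *et al.*, Phys. Rev. Applied **13**, 054041 (2020); arXiv:1909.12050.

[4] F.-Y. Lu *et al.*, arXiv:2509.17849.

[5] L. Millet, B. Korzh, R. Thew and G. Boso, arXiv:2605.26705.

[6] Y. Chen *et al.*, arXiv:2308.13154.

[7] R. D. Cochran and D. J. Gauthier, Entropy **23**, 988 (2021).

[8] L. Tiefenthaler, H. Thiel, D. Rusca and A. Lamas Linares, arXiv:2605.20857.

[9] J. Krause, N. Walenta, J. Hilt and R. Freund, arXiv:2404.04081.

[10] J. J. Stiffler, "Rapid acquisition sequences," IEEE Trans. Inf. Theory **14**, 221 (1968).

[11] L. Wang, S. Hu and O. Shayevitz, "Quickest sequence phase detection," arXiv:1605.09038.

[12] K. Sh. Zigangirov, Probl. Peredachi Inf. **2**(4), 13 (1966); F. Jelinek, IBM J. Res. Dev. **13**, 675 (1969).

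[13] R. M. Fano, IEEE Trans. Inf. Theory **9**, 64 (1963); R. G. Gallager, *Information Theory and Reliable Communication* (Wiley, 1968).

[14] J. Perry *et al.*, "Spinal codes," Proc. ACM SIGCOMM (2012).

[15] M. S. Pinsker, "On the complexity of decoding," Probl. Peredachi Inf. **1**(1), 113 (1965).

[16] H. Palaiyanur and A. Sahai, arXiv:cs/0703120.

[17] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
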